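# Multiplicativity of Gaussian extent and fidelity for magic states on up to ten modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of simulating a matchgate circuit with magic state inputs depends on how those inputs decompose into fermionic Gaussian states, as measured by the Gaussian extent, fidelity and rank. The extent was known to be multiplicative when one tensor factor has definite parity and four modes. For the fidelity, even that case was open. We prove that both quantities are multiplicative whenever one factor has definite parity and at most ten modes, with the other factor arbitrary. For the fidelity, ten cannot be replaced by 24. We also show that a Haar-random even state on $n$ modes has Gaussian fidelity $(1+o(1))\,2^{-n}n^2\ln n$. Finally, for a four-mode state of Gaussian infidelity $\epsilon\le1/16$, we place the growth rate of the approximate rank of its tensor powers between $\frac23h(\epsilon)$ and $h(\epsilon)$, where $h$ is the binary entropy.

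## 1 Introduction

Classically simulable families of circuits give a baseline against which the resources of a quantum computer can be measured. Matchgate circuits (MGCs), which describe non-interacting fermions, are one such family [1, 2, 3]. They map computational basis states to Gaussian states, and they become universal when supplied with any non-Gaussian pure state of definite parity [4]. A circuit with such magic inputs can still be simulated by expanding the input into Gaussian states and treating each term separately.

For Clifford circuits, the cost of this strategy is described by the stabilizer rank, extent and fidelity [5]. An input usually consists of many small magic states, so a basic question is whether decomposing them jointly is cheaper than decomposing them one at a time. The stabilizer extent is multiplicative for factors of at most three qubits [5], but not in general [6].

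The Gaussian versions of these quantities were studied by Cudby and Strelchuk [7], Dias and Koenig [8], and Reardon-Smith, Oszmaniec and Korzekwa [9]. Multiplicativity of the extent on four-qubit systems was announced in [7], and the case of two factors is treated in [8, 9]. The strongest result we know is due to Reardon-Smith [10]: the extent is multiplicative when one factor is a four-mode state of definite parity. He proved the same for the fidelity only when that factor is equivalent to $|M\rangle=(|0000\rangle+|1111\rangle)/\sqrt2$, and left general four-mode states open. These arguments use the special classification of four-mode states [15].

Cudby and Strelchuk also bounded the fidelity of a Haar-random state by $O(2^{-n}n^4)$, and investigated the rank of $|M\rangle^{\otimes k}$. Exponential lower bounds on that rank have since been proved by Wei, Wu, Liu and Liu [11] and by Reardon-Smith [12].

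The paper proceeds as follows. Section 2 fixes notation, and Section 3 gives two structural facts about Gaussian states. In Section 4 we bound the fidelity of arbitrary states and find its asymptotic value for generic ones. Section 5 contains our main result, Theorem 3, which extends multiplicativity of the extent from four modes to ten and proves it for the fidelity in the same range. In Section 6 we determine the growth rate of the approximate rank of four-mode magic states up to a constant factor.

## 2 Notation and Preliminaries

We identify $n$ qubits with $n$ fermionic modes by the Jordan–Wigner transformation, with annihilation operators $a_j$ and Majorana operators $c_1,\dots,c_{2n}$. Binary strings of length $n$ form the set $\mathcal B_n$. We write $|x|$ for Hamming weight and $d(x,z)$ for Hamming distance. Logarithms are natural.

Vectors need not be normalised, whereas states are. For a vector $y$ we put $y_x=\langle x|y\rangle$, and $y^{(w)}$ is its component of weight $w$. It has *definite parity* if only even weights or only odd weights occur.

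A *Gaussian unitary* is one that acts on the $c_i$, by conjugation, as an element of $O(2n)$. MGCs and the $c_i$ themselves are examples. A *Gaussian state* is the image of $|0\rangle^{\otimes n}$ under a Gaussian unitary, and it has definite parity. We use the following standard facts [3].

- **(G1)** Tensor products of Gaussian states are Gaussian. Inserting empty modes at any positions preserves Gaussianity. Every state $\alpha|00\rangle+\beta|11\rangle$ and every state of weight one is Gaussian.
- **(G2)** For each $x$, some product of Majorana operators maps every $|z\rangle$ to $\pm|z\oplus x\rangle$.
- **(G3)** Unitary changes of the one-particle basis are Gaussian and preserve weight. By the normal form of antisymmetric matrices, they bring any state of weight two to $\sum_{i\le n/2}\lambda_i a_{2i-1}^\dagger a_{2i}^\dagger|0\rangle$, with $\lambda_i\ge0$ and $\sum_i\lambda_i^2=1$.

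**Definition 1.** The *Gaussian fidelity* and *Gaussian extent* are
$$
F_G(y)=\max_s|\langle s|y\rangle|^2,\qquad
\xi_G(\psi)=\min\Big\{\big(\textstyle\sum_i|\alpha_i|\big)^2:\ \psi=\sum_i\alpha_is_i\Big\},
$$
where $s$ and the $s_i$ range over Gaussian states.

Both are invariant under Gaussian unitaries. Their square roots are dual norms, so [7, 8]
$$
\xi_G(\psi)=\max_{y\ne0}\frac{|\langle y|\psi\rangle|^2}{F_G(y)}. \tag{1}
$$
Discarding one parity component of $y$ cannot increase $F_G(y)$. If $\psi$ has definite parity, the witness $y$ in (1) may therefore be given the same parity.

For a set $S$ of modes, let $y|_S$ be the vector on $|S|$ modes formed by the amplitudes $y_x$ with $x$ supported in $S$. By (G1),
$$
F_G(y|_S)\le F_G(y). \tag{2}
$$

## 3 Properties of Gaussian states

### 3.1 Gaussian states across a cut

For angles $\theta_1,\dots,\theta_m$ and $x\in\mathcal B_m$, define
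$$
t_x=\prod_{j=1}^m(\cos\theta_j)^{1-x_j}(\sin\theta_j)^{x_j}.
$$

**Theorem 1** (Botero and Reznik [13]). *Let $s$ be a Gaussian state on $n+n'$ modes, and let $m=\min(n,n')$. There are Gaussian unitaries $U$ on $n$ modes and $V$ on $n'$ modes, angles $\theta_j\in[0,\pi/4]$ and phases $\zeta_x$ such that*
$$
s=\sum_{x\in\mathcal B_m}\zeta_x\,t_x\;U|x,0\dots0\rangle\otimes V|x,0\dots0\rangle .
$$

This is their modewise normal form with the product expanded and the fermionic signs absorbed into $\zeta_x$. The range $[0,\pi/4]$ suffices because flipping mode $j$ on both sides, by (G2), replaces $\theta_j$ with $\pi/2-\theta_j$.

### 3.2 Amplitudes near a Gaussian state

The next lemma is an elementary Cauchy-type estimate.

**Lemma 1.** *Let $y$ be a vector on $n\ge2$ modes and let $l=\lfloor n/2\rfloor$. For every $x\in\mathcal B_n$,*
$$
|y_x|^2+\sum_{z:\,d(x,z)=2}|y_z|^2\le(1+1/l)^l\,F_G(y). \tag{3}
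$$
*If $|y_x|^2=F_G(y)>0$, then $y_z=0$ whenever $d(x,z)=2$.*

*Proof.* By (G2) we may take $x=0$. By (G3) we may take $y^{(2)}=b\sum_i\lambda_ia^\dagger_{2i-1}a^\dagger_{2i}|0\rangle$, where $b=\|y^{(2)}\|$. For $\omega\in\mathbb C$ put
$$
v_\omega=\bigotimes_{i=1}^l\big(|00\rangle+\bar\omega\lambda_i|11\rangle\big),
$$
followed by an empty mode if $n$ is odd. This is a multiple of a Gaussian state. The polynomial $p(\omega)=\langle v_\omega|y\rangle=y_0+b\omega+O(\omega^2)$ therefore satisfies
$$
|p(\omega)|^2\le F_G(y)\prod_i(1+|\omega|^2\lambda_i^2)\le F_G(y)\,(1+|\omega|^2/l)^l .
$$
Averaging over $|\omega|=1$ and using Parseval's identity gives (3). If $|y_0|^2=F_G(y)>0$, the first-order term in $\omega$ forces $b=0$. ∎

## 4 Bounds for the Gaussian fidelity

### 4.1 Arbitrary states

**Definition 2.** Let $R_n$ be the maximum of $\|y\|^2/F_G(y)$ over non-zero vectors of definite parity on $n$ modes, with $R_0=1$.

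By (1), $R_n$ is also the largest extent of such a state. For six modes we need a result on qubits.

**Theorem 2** (Chen, Xu and Zhu [14]). *Every three-qubit state has squared overlap at least $4/9$ with some product state. For $(|100\rangle+|010\rangle+|001\rangle)/\sqrt3$, the largest such overlap equals $4/9$.*

**Proposition 1.** *For $n\ge2$ and $l=\lfloor n/2\rfloor$,*
$$
R_n\le\frac{2^{n-1}(1+1/l)^l}{1+\binom n2}. \tag{4}
$$
*For $0\le n\le10$ we have $R_n\le\rho_n$, where*
$$
(\rho_0,\dots,\rho_{10})=\big(1,\,1,\,1,\,1,\,2,\,2,\,\tfrac94,\,\tfrac92,\,9,\,17,\,28\big). \tag{5}
$$

*Proof.* Summing (3) over the $2^{n-1}$ strings with the parity of $y$ gives (4). In particular, $R_9\le625/37<17$ and $R_{10}\le512\,(6/5)^5/46<28$.

For $n\le6$, apply a Gaussian unitary that takes a closest Gaussian state to $|1\dots1\rangle$. Then $y$ has the parity of $n$, and Lemma 1 gives $y^{(n-2)}=0$.

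- If $n\le3$, then $y=y^{(n)}$ is a multiple of a Gaussian state.
- If $n=4$ or $5$, then $y=y^{(n-4)}+y^{(n)}$. The two terms are orthogonal multiples of Gaussian states, so $\|y\|^2\le2F_G(y)$.
- If $n=6$, then $y=y^{(0)}+y^{(2)}+y^{(6)}$. After applying (G3) to $y^{(2)}$, the vector lies in the span of the strings $b_1b_1b_2b_2b_3b_3$. This span is a three-qubit space whose product states are Gaussian by (G1). Theorem 2 gives $R_6\le9/4$.

Finally, write a vector on $n+1$ modes as $y=y'\otimes|0\rangle+y''\otimes|1\rangle$. Both $y'$ and $y''$ have definite parity and fidelity at most $F_G(y)$. Hence $R_{n+1}\le2R_n$, which gives the entries for $n=7$ and $8$. ∎

### 4.2 Generic states

The $O(2^{-n}n^4)$ bound of [7] can be replaced by an asymptotic formula.

**Proposition 2.** *Let $\psi$ be Haar-random in the even subspace of $n$ modes. As $n\to\infty$,*
$$
\frac{2^nF_G(\psi)}{n^2\ln n}\longrightarrow1\quad\text{in probability}.
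$$

The proof is in Appendix A. By (4), no state of definite parity has fidelity below $n(n-1)/(e2^n)$. Random states are thus within a factor $O(\ln n)$ of the minimum.

## 5 Multiplicativity of Gaussian extent

### 5.1 Summary of results

**Theorem 3.** *Let $\psi$ be a vector of definite parity on at most ten modes, and let $\phi$ be any vector on any number of modes. Then*
$$
F_G(\psi\otimes\phi)=F_G(\psi)F_G(\phi),\qquad \xi_G(\psi\otimes\phi)=\xi_G(\psi)\,\xi_G(\phi).
$$
*Consequently, both quantities are multiplicative on any tensor product of definite-parity states with at most ten modes each.*

No joint decomposition of such a product can improve on the $\ell_1$ norm obtained by decomposing each factor optimally. This covers, for example, the Choi states of all parity-preserving gates on up to five modes.

As in [10], we start from Theorem 1, and as in [5, 8] we pass from fidelity to extent by duality. The new step is an inequality for the Schmidt coefficients $t_x$. Its proof needs no classification of ten-mode states, only the numbers (5).

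### 5.2 Problem formulation

**Proposition 3.** *Let $y$ have definite parity on $m\le10$ modes. For all $\theta_1,\dots,\theta_m\in[0,\pi/4]$,*
$$
\sum_{x\in\mathcal B_m}t_x|y_x|^2\le F_G(y).
$$

The weights $t_x$ have unit $\ell_2$ norm, but their sum can be as large as $2^{m/2}$. The termwise bound $|y_x|^2\le F_G(y)$ is therefore not enough. We first show that Proposition 3 implies the theorem.

*Proof of Theorem 3.* Products of Gaussian states are Gaussian, so
$$
F_G(\psi\otimes\phi)\ge F_G(\psi)F_G(\phi),\qquad \xi_G(\psi\otimes\phi)\le\xi_G(\psi)\xi_G(\phi).
$$

For the reverse inequalities, write an arbitrary Gaussian state $s$ as in Theorem 1. Here $m\le10$. Define vectors $u,v$ on $m$ modes by
$$
u_x=\langle x,0\dots0|U^\dagger|\psi\rangle,\qquad v_x=\langle x,0\dots0|V^\dagger|\phi\rangle .
$$
By (2), $F_G(u)\le F_G(\psi)$ and $F_G(v)\le F_G(\phi)$.

The vector $u$ has definite parity. We may discard the component of $v$ of the opposite parity, since this leaves every product $u_xv_x$ unchanged and does not increase $F_G(v)$. Cauchy–Schwarz and Proposition 3 give
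$$
|\langle s|\psi\otimes\phi\rangle|^2\le\Big(\sum_xt_x|u_x||v_x|\Big)^2\le\sum_xt_x|u_x|^2\sum_xt_x|v_x|^2\le F_G(\psi)F_G(\phi).
$$
This proves the statement for the fidelity.

Now let $y$ and $y'$ be optimal witnesses in (1) for $\psi$ and $\phi$, with $y$ of definite parity. We have just shown that $F_G(y\otimes y')=F_G(y)F_G(y')$. Using $y\otimes y'$ in (1) gives $\xi_G(\psi\otimes\phi)\ge\xi_G(\psi)\xi_G(\phi)$. The claim about several factors follows by induction. ∎

### 5.3 Bounding the weighted norm

We write the weighted norm as a positive combination of norms of restrictions of $y$. We then reduce the resulting function of ten angles to a function of one.

For $S\subseteq\{1,\dots,10\}$ and $\theta\in[0,\pi/4]^{10}$, put
$$
w_S=\prod_{j\in S}\sin\theta_j\prod_{j\notin S}(\cos\theta_j-\sin\theta_j)\ge0,\qquad
\Phi(\theta)=\sum_S\rho_{|S|}\,w_S .
$$

**Lemma 2.** *The maximum of $\Phi$ on $[0,\pi/4]^{10}$ is attained at a point where all angles are equal.*

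*Proof.* Fix $\theta_3,\dots,\theta_{10}$. For $T\subseteq\{3,\dots,10\}$, let $w'_T\ge0$ be the product defining $w_T$ with the factors $j=1,2$ omitted. Put $P_i=\sum_Tw'_T\,\rho_{|T|+i}$ for $i=0,1,2$. Expanding in the first two angles gives
$$
\Phi=P_0\cos\theta_1\cos\theta_2+(P_1-P_0)\sin(\theta_1+\theta_2)+(P_0-2P_1+P_2)\sin\theta_1\sin\theta_2 .
$$
Equivalently,
$$
\Phi=\tfrac12(2P_0-2P_1+P_2)\cos(\theta_1-\theta_2)+(P_1-P_0)\sin(\theta_1+\theta_2)+\tfrac12(2P_1-P_2)\cos(\theta_1+\theta_2).
$$

For $r=0,\dots,8$, the numbers $2\rho_r-2\rho_{r+1}+\rho_{r+2}$ are
$$
1,\ 1,\ 2,\ 0,\ \tfrac94,\ 4,\ \tfrac92,\ 8,\ 12 .
$$
None is negative, so $2P_0-2P_1+P_2\ge0$. Replacing $\theta_1$ and $\theta_2$ by their mean therefore does not decrease $\Phi$. By symmetry, the same holds for any pair of angles.

Among the maximisers, which form a compact set, choose one that minimises $\sum_j\theta_j^2$. Averaging two unequal angles would lower this sum, so all its angles are equal. ∎

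**Lemma 3.** *$\Phi\le1$ on $[0,\pi/4]^{10}$.*

*Proof.* By Lemma 2 we may take every angle equal to $\theta$. Put $a=\sin\theta$ and $b=\cos\theta-\sin\theta$. Then $a,b\ge0$ and $b^2+2ab+2a^2=1$. Compare the coefficients of $a^rb^{10-r}$:

| $r$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| in $(b^2+2ab+2a^2)^5$ | 1 | 10 | 50 | 160 | 360 | 592 | 720 | 640 | 400 | 160 | 32 |
| in $\Phi$, namely $\binom{10}r\rho_r$ | 1 | 10 | 45 | 120 | 420 | 504 | 472.5 | 540 | 405 | 170 | 28 |

Subtracting the second row from the first gives
$$
\begin{aligned}
1-\Phi={}&5a^2b^8+a^3b^5\,(40b^2-60ab+88a^2)+\tfrac{495}{2}a^6b^4\\
&+a^7\big[(4a+6b)(a-2b)^2+3ab^2+76b^3\big].
\end{aligned}
$$
The quadratic form is positive definite because $60^2<4\cdot40\cdot88$. All other terms are non-negative. ∎

*Proof of Proposition 3.* Set $\theta_j=0$ for $m<j\le10$, so that $w_S=0$ unless $S\subseteq\{1,\dots,m\}$. Writing each $\cos\theta_j$ as $\sin\theta_j+(\cos\theta_j-\sin\theta_j)$ gives
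$$
t_x=\sum_{S\supseteq\operatorname{supp}x}w_S .
$$
Each restriction $y|_S$ has definite parity. Proposition 1, inequality (2) and Lemma 3 now give
$$
\sum_xt_x|y_x|^2=\sum_Sw_S\,\big\|y|_S\big\|^2\le\sum_Sw_S\,\rho_{|S|}\,F_G(y)=\Phi(\theta)F_G(y)\le F_G(y).\qquad∎
$$

### 5.4 An example and the limits of the theorem

Consider the six-mode state $W=(|110000\rangle+|001100\rangle+|000011\rangle)/\sqrt3$.

The even Gaussian states with non-zero vacuum amplitude are dense among all even Gaussian states. Each is proportional to $\prod_{i=1}^3(1+\mu_ib^\dagger_{2i-1}b^\dagger_{2i})|0\rangle$ for some orthonormal modes $b_j$ and some $\mu_i\ge0$. Since $|\langle W|b^\dagger_{2i-1}b^\dagger_{2i}|0\rangle|\le1/\sqrt3$,
$$
F_G(W)\le\sup_\mu\frac{(\mu_1+\mu_2+\mu_3)^2}{3\prod_i(1+\mu_i^2)}\le\frac49,
$$
where the last step is the second part of Theorem 2. Thus $9/4\le1/F_G(W)\le\xi_G(W)\le R_6\le9/4$. Theorem 3 then gives, for every $k$,
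$$
\xi_G(W^{\otimes k})=(9/4)^k,\qquad F_G(W^{\otimes k})=(4/9)^k .
$$

The parity hypothesis in Theorem 3 cannot be dropped, since $|+\rangle$ and $|+\rangle|+\rangle$ both have fidelity $1/2$.

For the fidelity, a size restriction is also necessary. This follows from the familiar device of pairing a state with its complex conjugate [6, 16]. The state $2^{-n/2}\prod_j(1+a_j^\dagger a^\dagger_{n+j})|0\rangle$ is Gaussian. After single-mode phase gates, its amplitude on $|x,x\rangle$ is $2^{-n/2}$ for every even $x$. Every even state $\psi$ therefore satisfies
$$
F_G(\psi\otimes\bar\psi)\ge2^{-n},\qquad F_G(\bar\psi)=F_G(\psi).
$$
Appendix A shows that some state on 24 modes has $F_G(\psi)<2^{-12}$, so multiplicativity of the fidelity fails there. We do not determine what happens between 11 and 23 modes.

## 6 Gaussian rank

**Definition 3.** The *approximate Gaussian rank* $\chi_\delta(\psi)$ is the least number of Gaussian states whose span contains a vector within distance $\delta$ of $\psi$.

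By the proof of Proposition 1 (see also [15]), every four-mode state $\psi$ of definite parity is equivalent under a Gaussian unitary to
$$
|M_\epsilon\rangle=\sqrt{1-\epsilon}\,|0000\rangle+\sqrt\epsilon\,|1111\rangle,\qquad \epsilon=1-F_G(\psi)\le\tfrac12 .
$$

Wei et al. [11] prove that $\chi_\delta(M_\epsilon^{\otimes k})$ grows exponentially for each $\epsilon>0$. Their base equals $343/243$ at $\epsilon=1/2$ and tends to one as $\epsilon\to0$. We find the order of the true rate, for which we know of no earlier statement. Write $h(\epsilon)=-\epsilon\ln\epsilon-(1-\epsilon)\ln(1-\epsilon)$.

**Proposition 4.** *Fix $0<\delta<1$ and $0<\epsilon\le1/2$. As $k\to\infty$,*
$$
\gamma\,h(\epsilon)-o(1)\le\frac1k\ln\chi_\delta\big(M_\epsilon^{\otimes k}\big)\le h(\epsilon)+o(1),
$$
*where $\gamma=2/3$ if $\epsilon\le1/16$ and $\gamma=1/3$ otherwise.*

The upper bound keeps only the typical terms of the computational basis expansion. The lower bound is proved in Appendix B. Like [11, 12], it compares the rank of a matrix of low-degree excitations of the target with the rank of the same matrix for a Gaussian state.

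We treat creation and annihilation differently, as in Kayal's method of shifted partial derivatives [18]. Each occupied block loses exactly one particle, which records its position, while empty blocks rarely gain any. A filter on the output makes this operation a contraction, so approximation errors are not amplified.

The proposition is aimed at weakly magic states. At $\epsilon=1/2$ it is weaker than [11, 12], and we do not improve the base $343/243$ for $|M\rangle$ itself.

## A The fidelity of Haar-random states

We use moments in place of a net, as is done for product states in [17]. Put $N=\binom n2$.

As $s$ ranges over even Gaussian states, the vectors $s^{\otimes m}$ span the irreducible representation of $\mathrm{Spin}(2n)$ whose highest weight is $m$ times the half-spin weight. Let $\Pi_m$ project onto it. Weyl's formula gives its dimension, and Schur's lemma gives the invariant average:
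$$
D_m=\prod_{0\le i<j\le n-1}\Big(1+\frac m{i+j}\Big),\qquad \mathbb E_s\,(|s\rangle\langle s|)^{\otimes m}=\frac{\Pi_m}{D_m}. \tag{6}
$$
For $m\ge2n$, each factor lies between $m/(2n)$ and $2m/j$. Since $\sum_{j<n}j\ln(2n/j)=O(n^2)$, we have, uniformly in such $m$,
$$
\ln D_m=N\ln(m/n)+O(n^2). \tag{7}
$$

*Proof of Proposition 2.* For the upper bound, note that $F_G(\psi)^m\le\|\Pi_m\psi^{\otimes m}\|^2$. The Haar average of the right side is $D_m\big/\binom{2^{n-1}+m-1}{m}$. Using $m!\le e\sqrt m\,(m/e)^m$ gives
$$
\mathbb E\,F_G(\psi)^m\le e\sqrt m\;D_m\,e^{-m}\Big(\frac m{2^{n-1}}\Big)^m. \tag{8}
$$
Fix $\eta\in(0,1)$ and take $m=\lceil(1+\eta)N\ln n\rceil$. By (7), (8) and Markov's inequality,
$$
\Pr\big[F_G(\psi)\ge m/2^{n-1}\big]\le\exp\big(-\eta N\ln n+O(n^2\ln\ln n)\big)\longrightarrow0 .
$$

For the lower bound, choose a maximal family $s_1,\dots,s_J$ of even Gaussian states with $|\langle s_i|s_j\rangle|\le\eta$ for $i\ne j$. By maximality, the sets $\{s:|\langle s|s_i\rangle|>\eta\}$ cover all even Gaussian states. By (6) and Markov's inequality, each has measure at most $\eta^{-2N}/D_N$. Hence (7) gives
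$$
\ln J\ge N\ln n-O_\eta(n^2).
$$

Write $\psi=Z/\|Z\|$, where the coordinates of $Z$ are independent complex normal variables with $\mathbb E|Z_x|^2=1$. The variables $X_i=\operatorname{Re}\langle s_i|Z\rangle$ have variance $1/2$ and satisfy $\mathbb E(X_i-X_j)^2\ge1-\eta$ for $i\neq j$. The Sudakov–Fernique inequality [19], applied against independent normal variables of variance $(1-\eta)/2$, gives
$$
\mathbb E\max_iX_i\ge(1-o(1))\sqrt{(1-\eta)\ln J}.
$$
By Gaussian concentration, $\max_iX_i$ has bounded variance. Also $\|Z\|^2/2^{n-1}\to1$ in probability. With probability tending to one, therefore,
$$
2^{n-1}F_G(\psi)\ge(1-\eta-o(1))N\ln n .
$$
Since $\eta$ is arbitrary, the proposition follows. ∎

For the claim in Section 5.4, take $n=24$ and $m=2^{11}$ in (8). The product (6) has 276 factors, and only one has $i+j=1$. So $D_m\le2049\cdot1025^{275}<e^{1915}$. Since $e\sqrt m<e^5$, we obtain $\mathbb E\,F_G(\psi)^m<(2^{-12})^m$. Some state therefore has fidelity below $2^{-12}$.

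## B The approximate rank of four-mode magic states

The squared amplitudes of $\Psi=M_\epsilon^{\otimes k}$ form a product distribution of entropy $kh(\epsilon)$. A typical set of $e^{kh(\epsilon)+o(k)}$ basis states carries weight $1-o(1)$. This proves the upper bound in Proposition 4. The lower bound rests on the following lemma.

**Lemma 4.** *Let $0<\tau\le1/4$ and $Q=1+4\tau+6\tau^2$. For fixed $\delta<1$,*
$$
\liminf_{k\to\infty}\frac1k\ln\chi_\delta(\Psi)\ge E:=h(\epsilon)+(1-\epsilon)\ln Q+\epsilon\ln(4\tau)-4\ln(1+\tau).
$$

*Proof.* **One block.** Let $L\ge0$ be the diagonal operator on four modes whose square takes the value $L_w$ on strings of weight $w$, where
$$
(L_0,\dots,L_4)=\Big(\frac1Q,\ \frac1{2Q},\ \frac1{3Q},\ \frac12,\ 0\Big).
$$
For the fifteen monomials $\mu$ in the table below, put $K_\mu=\kappa_\mu L\mu$.

| $\mu$ | $1$ | $a_i^\dagger$ | $a_i^\dagger a_j^\dagger\ (i<j)$ | $a_i$ |
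|---|---|---|---|---|
| $\kappa_\mu^2$ | $1$ | $2\tau$ | $3\tau^2$ | $1/2$ |
| $\pi_\mu$ | $(1-\epsilon)/Q$ | $(1-\epsilon)\tau/Q$ | $(1-\epsilon)\tau^2/Q$ | $\epsilon/4$ |

Then $K_\mu M_\epsilon=\pm\sqrt{\pi_\mu}\,|z_\mu\rangle$, where the strings $z_\mu$ are distinct and $\sum_\mu\pi_\mu=1$.

The operator $\sum_\mu K_\mu^\dagger K_\mu$ is diagonal. On strings of weight $w$ it equals
$$
L_w+\tfrac w2L_{w-1}+2\tau(4-w)L_{w+1}+3\tau^2\tbinom{4-w}2L_{w+2}.
$$
For $w=0,\dots,4$ these values are
$$
1,\qquad\frac{1+2\tau}Q+\frac92\tau^2,\qquad\frac5{6Q}+2\tau,\qquad\frac12+\frac1{2Q},\qquad1 .
$$
The second is at most one because $Q\le19/8$ implies $\frac92\tau^2Q\le2\tau+6\tau^2$. The third is at most one because $(1-2\tau)Q\ge(1-2\tau)(1+4\tau)\ge1$. Thus $\sum_\mu K_\mu^\dagger K_\mu\le I$.

**Many blocks.** For $\boldsymbol\mu=(\mu_1,\dots,\mu_k)$, put
$$
K_{\boldsymbol\mu}=L^{\otimes k}\prod_{b=1}^k\kappa_{\mu_b}\mu_b,
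$$
where $\mu_b$ is formed from the fermionic operators of block $b$. On basis states this agrees with $\bigotimes_bK_{\mu_b}$ up to signs. Hence $\sum K_{\boldsymbol\mu}^\dagger K_{\boldsymbol\mu}\le I$, and the vectors $K_{\boldsymbol\mu}\Psi$ are orthogonal with squared norms $\pi_{\boldsymbol\mu}=\prod_b\pi_{\mu_b}$.

Let $H$ be the entropy of $\pi$, and let $\Delta=\sum_\mu\pi_\mu\deg\mu$. Fix $\eta>0$, and let $\mathcal T$ contain the $\boldsymbol\mu$ satisfying
$$
\pi_{\boldsymbol\mu}\le e^{-k(H-\eta)},\qquad \sum_b\deg\mu_b\le j:=k(\Delta+\eta).
$$
By the law of large numbers, $\pi(\mathcal T)\to1$. Let $A(\phi)$ be the matrix with columns $K_{\boldsymbol\mu}\phi$ for $\boldsymbol\mu\in\mathcal T$. It is linear in $\phi$, and its Hilbert–Schmidt norm is at most $\|\phi\|$.

**Gaussian terms.** Polynomials of degree at most $j$ in the Majorana operators map the vacuum into the span of strings of weight at most $j$. Conjugation by a Gaussian unitary preserves degree, and $L^{\otimes k}$ is the same for every column. For every Gaussian state $s$ it follows that
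$$
\operatorname{rank}A(s)\le\sum_{i\le j}\binom{4k}i\le\tau^{-j}(1+\tau)^{4k}.
$$

Suppose $\phi$ is a combination of $r$ Gaussian states and $\|\Psi-\phi\|\le\delta$. The squared singular values of $A(\Psi)$ are the $\pi_{\boldsymbol\mu}$ with $\boldsymbol\mu\in\mathcal T$. The Eckart–Young theorem gives
$$
\delta^2\ge\|A(\Psi)-A(\phi)\|_{\mathrm{HS}}^2\ge\pi(\mathcal T)-r\,\tau^{-j}(1+\tau)^{4k}e^{-k(H-\eta)} .
$$
Letting $k\to\infty$ and then $\eta\to0$ shows that the rate is at least $H+\Delta\ln\tau-4\ln(1+\tau)$. Finally,
$$
H+\Delta\ln\tau=\sum_\mu\pi_\mu\ln\frac{\tau^{\deg\mu}}{\pi_\mu}=(1-\epsilon)\ln\frac Q{1-\epsilon}+\epsilon\ln\frac{4\tau}\epsilon ,
$$
so this rate equals $E$. ∎

*Proof of the lower bound in Proposition 4.* Since $(1+\tau)^4=Q+4\tau^3+\tau^4$,
$$
E=h(\epsilon)+\epsilon\ln\frac{4\tau}Q-\ln\Big(1+\frac{4\tau^3+\tau^4}Q\Big).
$$

If $\epsilon\le1/16$, take $\tau=\frac12\epsilon^{1/3}<1/5$, so that $1\le Q\le2.04$. Using $\ln(1+u)\le u$ and $-\ln(1-\epsilon)\ge\epsilon$, we obtain
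$$
E-\tfrac23h(\epsilon)\ge\epsilon\Big[\frac{1-\epsilon}3+\ln\frac2Q-\frac{1.05}{2Q}\Big].
$$
The bracket decreases in $Q$ for $Q\ge1$. It is therefore at least $5/16-0.02-0.26>0$.

If $1/16\le\epsilon\le1/2$, take $\tau=1/4$. Then
$$
E-\tfrac13h(\epsilon)=\tfrac23h(\epsilon)-\epsilon\ln\tfrac{19}8-\ln\tfrac{625}{608}.
$$
This is concave in $\epsilon$. It exceeds $0.07$ at $\epsilon=1/16$ and $0.001$ at $\epsilon=1/2$, so it is positive throughout the interval. ∎
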